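# Echo-Free Ramsey Interferometry with Motional States of an Interacting Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramsey interferometers based on trapped motional states of a Bose gas lose contrast through light shifts, collisions and thermal fluctuations. An echo removes only part of this decay, and it also cancels any static signal. We construct a static trap, made of two concentric tunnel-coupled shells, that needs no echo. Its orbitals with angular momentum 0 and 1 have no open collisional decay channel, a splitting that is stationary in the light intensity, and an SU(2)-symmetric contact interaction. In the quasi-one-dimensional limit the contrast is exactly one and the collisional shift is zero, for every axial temperature, atom number and one-dimensional coupling. For the full three-dimensional dynamics we prove an all-time bound on leakage and a lower bound on the coherence time that diverges with the confinement gap. All results are analytical.

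---

Ramsey interferometers (RIs) with internal states [1] can be protected by their working point. A magic trap shifts both levels equally [2]. Equal scattering lengths, nearly realized in ⁸⁷Rb [3], make the interaction SU(2) symmetric, so that collisions cannot relax the collective spin [4]. Two motional states generally have neither property, because their wavefunctions differ.

Motional RIs have been demonstrated in an anharmonic trap [5] and, by Hu *et al.* [6], with the S and D bands of an optical lattice. In the latter experiment, repeated π pulses extended the coherence time from 1.3 ms to 14.5 ms. The remaining decay was attributed to thermal fluctuations, and collisions emptied the D band with a time constant of 1.9 ms. Orbital gates and triangular-lattice interferometers followed [7].

Much longer motional coherence has since been reached by avoiding collisions in a dense gas, using isolated fermion pairs [8], dilute samples [9] or a vanishing scattering length [10]. In interacting condensates, dephasing is reduced by number squeezing [11] or by lowering the density [12], but it persists. Magic lattice depths address intensity noise [13], and multipulse sequences symmetrize spin interactions on time average [14].

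In this paper we show that the shape of a static trap can remove the first-order light shift, the collisional decay and the collisional dephasing together, while the atoms continue to move and interact. The construction combines three known ideas:

- the protection of a collective spin by SU(2) symmetry [4], also used in a two-component ring gyroscope proposal [15];
- the degeneracy of adjacent angular momenta in a rotating ring [16], which underlies single- and double-ring qubit proposals [17];
- the magic angle of Lee and Goldburg [18].

What is new, to our knowledge, is a trap that provides all three protections for single-component bosons, together with bounds on its contrast in the full three-dimensional dynamics.

## I. A RAMSEY INTERFEROMETER WITHIN A DOUBLE-RING WAVEGUIDE

### A. Contrast decay mechanisms in a one-dimensional lattice

We first explain why the geometry of Ref. [6] has to be changed. Consider any one-dimensional lattice of pancakes with two real orbitals $\phi_S,\phi_D$. Let $M$ be the atomic mass, $g$ the contact coupling, and

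$$I_{ab}=\int|\phi_a|^2|\phi_b|^2 .$$

With $n_\pm=n_S\pm n_D$, the resonant part of the interaction energy density is, in normal order,

$$\frac g8\Big[(I_{SS}+I_{DD}+4I_{SD})n_+^2+2(I_{SS}-I_{DD})n_+n_-+(I_{SS}+I_{DD}-4I_{SD})n_-^2\Big]. \tag{1}$$

The second term turns density fluctuations into frequency noise, and a π pulse reverses it. The third term twists the pseudospin [19] and is unchanged by a π pulse.

There is also the twin-atom process $DD\to SS$ [20], which releases the band energy into the plane. For real orbitals its amplitude is again $I_{SD}$. The golden-rule loss rate from a condensate is (Appendix B 1)

$$\Gamma=\frac{M(gI_{SD})^2n_D}{2\hbar^3}, \tag{2}$$

which does not decrease with the band gap.

Removing the twisting requires $I_{SD}=(I_{SS}+I_{DD})/4>0$, whereas removing the decay requires $I_{SD}=0$. No lattice shape achieves both.

### B. Trap design

We therefore use a cylindrically symmetric tube, or an array of isolated tubes. The transverse Hamiltonian is $h_\perp=p_\perp^2/2M+\lambda V(r)$, where $\lambda=1$ is the nominal light intensity. The axial Hamiltonian is $h_\parallel=p_z^2/2M+V_\parallel(z)$, with $V_\parallel\ge0$.

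Let $|m\rangle$ be the lowest orbital with angular momentum $l_z=\hbar m$, with wavefunction $\phi_m$ and energy $E_m$. The interferometer uses $|0\rangle$ and $|1\rangle$. Write $\hbar\omega=E_1-E_0$, let $P$ project on this doublet, and put $Q=1-P$. We require

$$\kappa\equiv h_\perp-E_0-\omega l_z\ \ge\ \Delta\,Q,\qquad\Delta>0, \tag{3}$$

$$I_{00}=I_{11}=2I_{01}\equiv I, \tag{4}$$

$$d\omega/d\lambda=0 . \tag{5}$$

Condition (3) makes the doublet the degenerate ground level in the frame rotating at $\omega$. Collisions conserve energy and angular momentum, so leaving the doublet costs at least $\Delta$. Condition (4) removes both spin-dependent terms of Eq. (1). Condition (5) removes the first-order light shift.

The usual traps fail. A harmonic tube has no gap in Eq. (3), and a single thin ring has $I_{00}=I_{11}=I_{01}$.

Instead, confine the atoms by hard walls to $(1-\eta)R<r<(1+\eta')R$ and divide this annulus by a thin barrier:

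$$V(r)=B\big[\gamma R\,\delta(r-R)+\eta\nu\,\mathrm{sgn}(R-r)\big],\qquad B=\frac{\hbar^2}{2MR^2}. \tag{6}$$

**Result 1.** *For every sufficiently small $\eta$ there are parameters*

$$\eta'=\eta\Big[1-\frac{\eta^3}{4\pi^2}+O(\eta^4)\Big],\qquad \gamma=\frac{2\sqrt2\,\pi^2}{\eta^4}[1+O(\eta)],\qquad \nu=O(\eta)$$

*for which Eqs. (3)–(5) hold exactly. For these parameters,*

$$\hbar\omega=B[1+O(\eta^2)],\qquad \Delta=\sqrt3\,\eta B[1+O(\eta)],\qquad I=\frac{1+O(\eta)}{2\pi\eta R^2}.$$

The proof is in Appendix A, which also shows that the solution survives smoothing of the potential and a finite interaction range.

The mechanism is centrifugal. The state $|0\rangle$ lies mainly in the inner ring, and one unit of angular momentum moves the atom mainly into the outer ring. To leading order the population imbalances are $\pm d$, so $I_{00}=I_{11}\propto1+d^2$ and $I_{01}\propto1-d^2$. Equation (4) then gives the magic-angle value $d=1/\sqrt3$.

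### C. Pulses and signal

Shaking the tube on a small circle produces the potential $Fr\cos(\theta-\omega_dt-\varphi)$. We denote its maximum over the trap by $A$. This drive changes $m$ by one and couples the two states with Rabi frequency $\Omega=[\sqrt{2/3}+O(\eta)]A/\hbar$. The sequence consists of two $\pi/2$ pulses separated by a hold time.

Since there is no echo, static signals accumulate. A weak radial potential $\delta V$ shifts $\hbar\omega$ by $\langle\delta V\rangle_1-\langle\delta V\rangle_0$. A rotation of the apparatus about the tube axis shifts $\omega$ by exactly minus the rotation rate.

## II. AN ECHO-FREE INTERFEROMETER AT FINITE TEMPERATURE

We begin with the standard quasi-one-dimensional description, in which the Hamiltonian is projected on the doublet. The axial motion is treated exactly.

**Result 2.** *Assume Eq. (4). Prepare all atoms in $|0\rangle$, with an arbitrary axial many-body state. For any pulse lengths, detuning and hold time, the projected dynamics gives the counting statistics of independent atoms. In particular, the contrast for $\pi/2$ pulses is one and there is no collisional shift.*

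To see this, note that the projected contact interaction conserves angular momentum and exchange symmetry. It is therefore diagonal in the triplet basis $|00\rangle$, $(|01\rangle+|10\rangle)/\sqrt2$, $|11\rangle$, with couplings $gI_{00}$, $2gI_{01}$, $gI_{11}$. All three equal $g_1\equiv gI$. The singlet component of a bosonic wavefunction vanishes at $z_i=z_j$. Hence

$$H=\Big[\sum_ih_{\parallel,i}+g_1\sum_{i<j}\delta(z_i-z_j)\Big]+\sum_i h_{2,i}(t), \tag{7}$$

where $h_2(t)$ is the Hamiltonian of one driven two-level atom.

The bracket acts only on axial coordinates, so the propagator factorizes as $U_\parallel\otimes u(t)^{\otimes N}$. The transverse state remains $[u(t)|0\rangle]^{\otimes N}$, which proves Result 2.

Thermal phonons, quantum fluctuations, axial expansion and atom-number fluctuations thus drop out of the signal. The pulses need not be short compared with the interaction time.

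The result is stable against mistuning. Suppose that, anywhere along the tube, the splitting is off by at most $\delta\omega$ and the three couplings by at most $\zeta g_1$. Let $\mathbf s$ be the Bloch vector per atom and $\mathbf s_{\rm id}$ its ideal value. In the projected model (Appendix B 2),

$$|\mathbf s-\mathbf s_{\rm id}|\le(\delta\omega+4\zeta\mu/\hbar)\,t, \tag{8}$$

where $\mu$ bounds $g_1\langle\sum_{i<j}\delta(z_i-z_j)\rangle/N$ during the sequence. An intensity error $\delta\lambda$ gives $\delta\omega=O(\delta\lambda^2)$ and $\zeta=O(\delta\lambda)$.

We now drop the projection. In the frame rotating at $\omega$, the undriven Hamiltonian with pair potential $W$ is

$$K=\sum_i(\kappa_i+h_{\parallel,i})+\sum_{i<j}W(|\mathbf x_i-\mathbf x_j|).$$

For repulsive $W$, every term is nonnegative. Define

$$\varepsilon=\frac{\langle K\rangle_{t=0}}N+4A,\qquad \Lambda=\frac{Ng_1\sqrt{2M\varepsilon}}{\hbar}. \tag{9}$$

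The temperature enters only through the energy per atom $\varepsilon$. The energy $\Lambda$ is an upper bound on $g_1$ times the peak line density.

**Result 3.** *Take the trap of Result 1, any initial state of finite energy, and two resonant $\pi/2$ pulses. Let $\mathbf s_{\rm id}(t)$ be $\mathbf s(0)$ rotated by the ideal two-level sequence.*

*(a) For any $W\ge0$, the mean fraction of atoms outside the doublet is at most $\varepsilon/\Delta$ at all times.*

*(b) Let $W$ be a Gaussian of integral $g>0$ and sufficiently small range $b$, with the trap tuned for this range. The full $N$-body dynamics obeys*

$$|\mathbf s-\mathbf s_{\rm id}|\le c\left[\Big(\frac\varepsilon\Delta\Big)^{1/2}+\frac{\Lambda t}{\hbar}\Big(\frac\varepsilon\Delta\Big)^{1/4}\right]. \tag{10}$$

*(c) If $g>0$ and $\varepsilon,\Lambda\le\Delta$, every solution of the three-dimensional Gross–Pitaevskii equation (GPE) that satisfies the usual norm and energy conservation laws obeys*

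$$|\mathbf s-\mathbf s_{\rm id}|\le c\left[\Big(\frac\varepsilon\Delta\Big)^{1/2}+\frac{\Lambda t}{\hbar}\,\frac\varepsilon\Delta\right]. \tag{11}$$

*The constant $c$ depends only on $\eta$ and, in (b), on $b/R$.*

The proofs are in Appendix B. Equation (10) includes all quantum and thermal fluctuations. Equation (11) applies to each realization of a thermal classical-field ensemble, the kind of description used in Ref. [6]. For $\varepsilon\ll\Delta$ it guarantees a coherence time of at least order $\hbar\Delta/(\Lambda\varepsilon)$.

Now tighten the trap, keeping fixed $\eta$, $b/R$, $g_1$, $N$, $A$ and the initial axial state, with all atoms starting in $|0\rangle$. Then $\varepsilon$ and $\Lambda$ stay bounded while $\Delta\propto R^{-2}$ grows. The guaranteed coherence time therefore diverges at any fixed axial temperature and coupling, and the leakage tends to zero uniformly in time. In the pancake geometry, raising the gap at fixed couplings changes neither Eq. (1) nor Eq. (2).

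## III. SUMMARY AND DISCUSSION

We have constructed a motional RI in which the collisional decay channels are closed and the first-order light shift vanishes. Thermal and collisional dephasing vanish in the quasi-one-dimensional limit, with rigorously bounded corrections. This removes, in theory, the thermal limit of the echo interferometer of Ref. [6], and it retains the static signal. Unlike the approaches of Refs. [8–10], it applies to an interacting Bose gas.

This is a theoretical design. It does not establish a numerical coherence time to set against the measured 14.5 ms. We have not evaluated $c$ or the largest admissible $\eta$, and $\Lambda$ overestimates the mean-field energy of a long cloud. Photon scattering, three-body loss and deviations from cylindrical symmetry are not included.

The main practical costs are a small gap and precise tuning of the two rings. Extrapolating the leading-order formula to $R=1\,\mu$m and $\eta=1/2$ gives $\Delta/k_B\approx30$ nK for ⁷Li and 2.4 nK for ⁸⁷Rb, so light atoms are favored. The protection rests on Eqs. (3)–(5), which can also serve as design targets for smoother traps with larger gaps.

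## APPENDIX A: DESIGN OF THE DOUBLE RING

We set $\hbar=2M=R=1$ and introduce parameters $\mathbf p=(\xi,J,\nu)$ through

$$\gamma=\frac{2\pi^2}{J\eta^4},\qquad \frac{\pi^2}{\eta^2}-\frac{\pi^2}{\eta'^2}=2\eta\Big(\xi-\nu+\frac14\Big).$$

All error terms below are uniform on a small closed ball around $\mathbf p_*=(-\tfrac12,\tfrac1{\sqrt2},0)$. In particular, $\eta'=\eta[1+O(\eta^3)]$.

### 1. Radial states

Write an orbital as $u(r)e^{im\theta}/\sqrt{2\pi r}$, with $u$ real and normalized. Then

$$-u''+U_mu=Eu,\qquad u'(1^+)-u'(1^-)=\gamma u(1),$$

where $U_m=(m^2-\frac14)/r^2+\eta\nu\,\mathrm{sgn}(1-r)$. We take $m=0,1$, so $U_m=O(1)$.

Let $e_{\rm in},e_{\rm out}$ be the normalized positive half-sine waves on the two intervals. Using their span as a trial space shows that the two lowest eigenvalues are at most $\pi^2/\eta^2+O(1)$.

For a lower bound, drop $U_m$ and enlarge both intervals to width $\bar\eta=\max(\eta,\eta')$. The ground-state wavenumber $k$ then satisfies $\tan(\pi-k\bar\eta)=2k/\gamma=O(\eta^3)$, with $\pi/2<k\bar\eta<\pi$. Both eigenvalues therefore equal $\pi^2/\eta^2+O(1)$.

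On either interval, let $y\in[0,1]$ be the distance from the wall in units of the width. The equation becomes $u_{yy}=-[\pi^2+O(\eta^2)]u$, with $u=0$ at $y=0$. Thus $u$ is a multiple of $\sin\pi y+O(\eta^2)$, and the same accuracy holds for its $y$ derivative.

Put $\alpha=\langle e_{\rm in},u\rangle$, $\beta=\langle e_{\rm out},u\rangle$ and $j=\sqrt2\,\pi\eta^{-3/2}$. Normalization and the jump condition give

$$\alpha^2+\beta^2=1+O(\eta^2),\qquad \gamma u(1)=j[\alpha+\beta+O(\eta^2)]. \tag{A1}$$

Multiplying the radial equation by $e_{\rm in}$ and integrating by parts yields

$$E\alpha=\Big[\frac{\pi^2}{\eta^2}+\Big(m^2-\frac14\Big)(1+\eta)+\eta\nu\Big]\alpha-ju(1)+O(\eta^2).$$

The equation for $\beta$ has $\pi^2/\eta'^2$, $1-\eta$ and $-\eta\nu$ in the corresponding places. Since $j^2/\gamma=\eta J$, the two equations combine to

$$(E-E_c-m^2)\binom\alpha\beta=\eta\begin{pmatrix}m^2+\xi&-J\\-J&-m^2-\xi\end{pmatrix}\binom\alpha\beta+O(\eta^2),$$

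where $E_c$ is independent of $m$.

The matrix has a gap of at least $2J$. The two lowest radial states are orthogonal, so they lie within $O(\eta)$ of its two different eigenvectors. Their energies are

$$E_c+m^2\pm\eta\sqrt{(m^2+\xi)^2+J^2}+O(\eta^2). \tag{A2}$$

The lower state has $\alpha,\beta>0$ and $\alpha^2-\beta^2=d_m+O(\eta)$, where

$$d_m=-\frac{m^2+\xi}{\sqrt{(m^2+\xi)^2+J^2}} .$$

Using $\int e_{\rm in}^4\,dr=3/(2\eta)$ and Eq. (A1), we obtain

$$I_{mn}=\frac{3}{8\pi\eta}[1+d_md_n+O(\eta)], \tag{A3}$$

$$\langle V\rangle_m=\eta\Big[\nu d_m+J\big(1+\sqrt{1-d_m^2}\big)+O(\eta)\Big]. \tag{A4}$$

### 2. Exact solution of the conditions

By the Hellmann–Feynman theorem, Eqs. (4) and (5) are equivalent to the vanishing of

$$\mathbf F_\eta=\Big(\tfrac{8\pi\eta}3(I_{00}-I_{11}),\ \ \tfrac{8\pi\eta}3(I_{00}+I_{11}-4I_{01}),\ \ \tfrac1\eta(\langle V\rangle_0-\langle V\rangle_1)\Big).$$

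This map is continuous in $\mathbf p$, because the radial ground states are nondegenerate. Equations (A3) and (A4) give $\mathbf F_\eta=\mathbf F_0+O(\eta)$, with

$$\mathbf F_0=\Big(d_0^2-d_1^2,\ \ d_0^2+d_1^2-4d_0d_1-2,\ \ \nu(d_0-d_1)+J\sqrt{1-d_0^2}-J\sqrt{1-d_1^2}\Big).$$

At $\mathbf p_*$ we have $d_0=-d_1=1/\sqrt3$, so $\mathbf F_0=0$. The Jacobian is nonsingular there, for three reasons:

- The map $(\xi,J)\mapsto(d_0,d_1)$ has a smooth inverse, since $d_m/\sqrt{1-d_m^2}=-(m^2+\xi)/J$.
- The first two components do not depend on $\nu$. Their gradients in $(d_0,d_1)$ are $(2,2)/\sqrt3$ and $(6,-6)/\sqrt3$.
- The $\nu$ derivative of the third component is $2/\sqrt3$.

Thus $\mathbf F_0$ is locally invertible. For small $\eta$, the continuous map

$$\mathbf p\mapsto\mathbf F_0^{-1}[\mathbf F_0(\mathbf p)-\mathbf F_\eta(\mathbf p)]$$

sends the ball into an $O(\eta)$ neighborhood of $\mathbf p_*$. Brouwer's theorem gives a fixed point, which is an exact zero of $\mathbf F_\eta$.

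At this zero, Eq. (A2) gives $\omega=1+O(\eta^2)$ and a radial gap $\sqrt3\,\eta+O(\eta^2)$ in both sectors $m=0,1$. In every other sector, the centrifugal term gives

$$\kappa\ge\frac{m^2}{(1+\eta')^2}-\omega m\ge1$$

for small $\eta$. This proves Eq. (3) and completes Result 1. The Rabi frequency follows from $\int r\,u_0u_1\,dr=\sqrt{2/3}+O(\eta)$.

### 3. Finite range and smooth potentials

The fixed-point argument tolerates any continuous change of $\mathbf F_\eta$ that is uniformly $O(\eta)$.

A Gaussian interaction factorizes as $W=gU(\mathbf r_\perp)v(z)$, with $U,v\ge0$ of unit integral. At fixed $\eta$ and as $b\to0$, the three triplet matrix elements of $U$ converge uniformly in $\mathbf p$ to $I_{00}$, $2I_{01}$, $I_{11}$. For small $b$ they can therefore be made exactly equal, with Eqs. (3) and (5) retained. In Result 3(b), $I$ denotes their common value.

Likewise, the walls, step and barrier can be replaced by a bounded smooth potential inside a larger cylinder, all of it proportional to $\lambda$. As this potential approaches the sharp one, the low eigenvalues and orbitals converge. The derivatives $dE_m/d\lambda$ converge too, because $E_m$ is concave in $\lambda$. This holds along every convergent sequence of parameters, hence uniformly on the ball. The centrifugal bound leaves only finitely many sectors to check in Eq. (3). Sufficiently steep smooth potentials can therefore also be tuned to satisfy Eqs. (3)–(5).

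## APPENDIX B: CALCULATION OF CONTRAST DECAY

### 1. Decay induced by twin-atom emission

The process $DD\to SS$ is generated by $\frac12gI_{SD}\int\hat\psi_S^{\dagger2}\hat\psi_D^2$. For a uniform D condensate, each unordered pair $(\mathbf k,-\mathbf k)$ has matrix element $gI_{SD}n_D$. The number of events per unit time and area is

$$\frac{2\pi}\hbar(gI_{SD}n_D)^2\,\frac12\int\frac{d^2k}{(2\pi)^2}\,\delta\Big(\frac{\hbar^2k^2}M-2(E_D-E_S)\Big)=\frac{M(gI_{SD}n_D)^2}{4\hbar^3}.$$

Each event removes two atoms, which gives Eq. (2).

### 2. Decay induced by mistuning

From here on we use the units of Appendix A and work in the frame rotating at $\omega$. Let $V_d$ be the drive, and extend the Pauli matrices of the doublet by zero on the range of $Q$.

Let the unit vector $\mathbf n(t)$ follow the ideal sequence, and put $\sigma=\mathbf n(t)\cdot\boldsymbol\sigma$. Then

$$\partial_t\sigma+i[PV_dP,\sigma]=0 .$$

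The quantity $\mathbf n\cdot\mathbf s_{\rm id}$ is constant. It therefore suffices to bound the change of $\langle\sigma\rangle=\mathbf n\cdot\mathbf s$ for every choice of $\mathbf n(0)$. Note that $\sigma$ commutes with $\kappa$ and $h_\parallel$.

In the projected model, a frequency error contributes at most $\delta\omega$ to $|d\langle\sigma\rangle/dt|$. A coupling error of norm $\zeta g_1$ has a commutator of norm at most $4\zeta g_1$ with $\sigma_i+\sigma_j$. Summing over pairs with the weight $\delta(z_i-z_j)/N$ gives Eq. (8).

### 3. Leakage and decay in the full quantum dynamics

Between the pulses $K$ is conserved. During a resonant pulse $V_d$ is time independent, so $K+\sum_iV_{d,i}$ is conserved. Each pulse thus raises $\langle K\rangle/N$ by at most $2A$, and $\langle K\rangle\le N\varepsilon$ at all times. Positivity and Eq. (3) give

$$\langle Q_1\rangle\le\varepsilon/\Delta,\qquad\langle p_{z,1}^2\rangle\le\varepsilon . \tag{B1}$$

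This proves Result 3(a).

For part (b), represent the state by a vector $\Psi$, purifying it if it is mixed. Permutation symmetry gives

$$\frac{d\langle\sigma_1\rangle}{dt}=i\big\langle (QV_d\sigma-\sigma V_dQ)_1\big\rangle+\frac{ig(N-1)}2\langle v_{12}X\rangle,\qquad X=[U_{12},\sigma_1+\sigma_2].$$

The first term is at most $2\|V_d\|\sqrt{\varepsilon/\Delta}$ in modulus. Over both pulses, $\int\|V_d\|\,dt=\pi A/\Omega\le4$ for small $\eta$. Its total contribution is therefore at most $8\sqrt{\varepsilon/\Delta}$.

For the second term, $0\le U\le U_{\max}$ implies $\|X\|\le2U_{\max}$. Put $\Pi=P_1P_2$. The operator $\Pi U\Pi$ is a scalar on the triplet and a scalar on the singlet, so $\Pi X\Pi=0$. Both $X$ and $\Pi$ commute with $v_{12}$. With $\Psi'=(1-\Pi)\Psi$, the Cauchy–Schwarz inequality gives

$$|\langle v_{12}X\rangle|\le2\|X\|\,\|v_{12}^{1/2}\Psi\|\,\|v_{12}^{1/2}\Psi'\|.$$

The one-dimensional inequality $\sup|f|^2\le\|f\|\,\|f'\|$, together with $\int v=1$, implies

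$$\|v_{12}^{1/2}\Phi\|^2\le\|\Phi\|\,\|\partial_{z_1}\Phi\|$$

for any $\Phi$. By Eq. (B1), $\|\Psi'\|^2\le2\varepsilon/\Delta$, and both derivative norms are at most $\sqrt\varepsilon$. The second term is thus bounded by

$$2NgU_{\max}\sqrt\varepsilon\,\Big(\frac{2\varepsilon}\Delta\Big)^{1/4}=\frac{2U_{\max}}I\,\Lambda\Big(\frac{2\varepsilon}\Delta\Big)^{1/4}.$$

The ratio $U_{\max}/I$ depends only on $\eta$ and $b/R$. Integrating in time proves Eq. (10).

### 4. Decay induced by thermal fluctuations in the GPE

Let $\|\psi\|_2=1$, $G=Ng$, and

$$i\partial_t\psi=(\kappa+h_\parallel+V_d)\psi+G|\psi|^2\psi .$$

The argument leading to Eq. (B1) gives $\langle\kappa\rangle+\langle h_\parallel\rangle+\frac G2\|\psi\|_4^4\le\varepsilon$.

Below, $\lesssim$ hides constants that depend only on $\eta$. In our units $\Delta$ and $I$ are such constants. Hence $\varepsilon,\Lambda\lesssim1$, and $G\sqrt\varepsilon=\Lambda/I$.

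**Bounds from the energy.** Split $\psi=p+q$, with $p=P\psi=\sum_{m=0,1}a_m(z)\phi_m$ and $q=Q\psi$. Since the annulus is bounded, $|\langle q,l_zq\rangle|\lesssim\|q\|_2\|\nabla_\perp q\|_2$. It follows that $\|\nabla_\perp q\|_2^2\lesssim\langle q,\kappa q\rangle+\|q\|_2^2\lesssim\varepsilon$. The Sobolev inequalities in three and one dimensions give

$$\|q\|_s\lesssim\sqrt\varepsilon\quad(2\le s\le6),\qquad\|a\|_\infty^2\le\sqrt\varepsilon . \tag{B2}$$

Hölder's inequality in the transverse plane gives $G\|a\|_4^4\lesssim G\|\psi\|_4^4\lesssim\varepsilon$. Using $\|a\|_6^6\le\|a\|_\infty^2\|a\|_4^4$ and Eq. (B2), we find

$$G\|a\|_6^3+G\|\psi\|_6^3\lesssim\sqrt{\Lambda\varepsilon}. \tag{B3}$$

**Expansion in $q$.** The drive term in $d\langle\sigma\rangle/dt$ is bounded as in the quantum case. The interaction term is $2G\,\mathrm{Im}\langle\sigma p,|\psi|^2\psi\rangle$, which we expand in powers of $q$.

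Equation (4) gives $P(|p|^2p)=I|a|^2p$, so the term of order zero vanishes. The quadratic and cubic terms are bounded by a constant times

$$G\|a\|_\infty^2\|q\|_2^2+G\|a\|_\infty\|q\|_3^3\lesssim\Lambda\varepsilon .$$

The linear term has the form

$$L=G\,\mathrm{Im}\Big\langle\sum_jM_j(a)f_j,\ q\Big\rangle .$$

The sum is finite. Each $M_j$ is a cubic monomial in $a,\bar a$, with a coefficient linear in $\mathbf n$. Each $f_j$ is $Q$ applied to a product of three orbitals or their conjugates.

**Removal of the linear term.** Put $\tilde f_j=\kappa^{-1}f_j$, which exists by Eq. (3). Each $\tilde f_j$ is a single angular harmonic whose radial part has finite kinetic energy, so it is bounded. Define

$$\tilde F=\sum_jM_j(a)\tilde f_j,\qquad \Theta=G\,\mathrm{Re}\langle\tilde F,q\rangle .$$

Equations (B2) and (B3) give $|\Theta|\lesssim\sqrt\varepsilon$.

At fixed $\mathbf n$, the variation of $\Theta$ is $G\,\mathrm{Re}\langle Z,\delta\psi\rangle$, with $Z=\tilde F+Y$. Here $Y$ comes from varying $a$ and lies in the range of $P$. Each of its terms is a quadratic monomial in $a,\bar a$ times $w_j(z)=\langle\tilde f_j,q(\cdot,z)\rangle$ or its conjugate.

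The norms $\|w_j\|_2$, $\|h_\parallel^{1/2}w_j\|_2$ and $\|w_j\|_\infty$ are all $\lesssim\sqrt\varepsilon$. Since $\|h_\parallel^{1/2}f\|_2^2=\|\partial_zf\|_2^2+\|V_\parallel^{1/2}f\|_2^2$, the product rule and Eqs. (B2) and (B3) give

$$G\|Z\|_2\lesssim\sqrt{\Lambda\varepsilon},\qquad G\|h_\parallel^{1/2}Z\|_2\lesssim\Lambda\sqrt\varepsilon . \tag{B4}$$

Now insert the GPE. Since $G\,\mathrm{Im}\langle Z,\kappa\psi\rangle=L$,

$$\frac{d\Theta}{dt}=L+G\,\mathrm{Im}\big\langle Z,\ h_\parallel\psi+G|\psi|^2\psi+V_d\psi\big\rangle+\dot{\mathbf n}\cdot\partial_{\mathbf n}\Theta .$$

By Eqs. (B3) and (B4), the axial and nonlinear terms are each $\lesssim\Lambda\varepsilon$. Since $|\dot{\mathbf n}|\lesssim\|V_d\|$, the last two terms are $\lesssim\|V_d\|\sqrt\varepsilon$. Altogether,

$$\Big|\frac d{dt}\big(\langle\sigma\rangle-\Theta\big)\Big|\lesssim\Lambda\varepsilon+\|V_d\|\sqrt\varepsilon .$$

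Integrating in time and restoring units proves Eq. (11).
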